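# An elementary construction of the convolution of valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bernig–Fu theorem on the convolution of smooth translation-invariant valuations, including its relation to the Alesker product. The main step shows, directly from the definition, that every smooth valuation is a finite linear combination of valuations $K\mapsto\operatorname{vol}(K+A)$. We use neither Alesker's irreducibility theorem, nor the Casselman–Wallach theorem, nor any representation or kernel theorem for the normal cycle. The density of mixed volumes is not assumed either; it follows from the proof.

## 1. Introduction

Let $V=\mathbb R^n$, with unit sphere $S$. Let $\mathcal K^{sm}$ be the class of smooth, strictly convex bodies, meaning as usual that the boundary is $C^\infty$ with positive curvature. Let $\mathrm{Val}=\bigoplus_{k=0}^n\mathrm{Val}_k$ be the Banach space of continuous translation-invariant valuations, graded by homogeneity. The norm $\|\phi\|$ is the supremum of $|\phi|$ over the bodies in the unit ball.

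A valuation is *smooth* if $g\mapsto g\phi=\phi(g^{-1}\cdot)$ is a smooth map $GL(V)\to\mathrm{Val}$. Smooth valuations form a Fréchet space $\mathrm{Val}^{sm}$. We write $\chi$ for the Euler characteristic, set $\phi(\emptyset)=0$, and put
$$\mu_A(K)=\operatorname{vol}(K+A).$$

Part (b) of the theorem below concerns two operations of Alesker [3, 4]. We use only their defining properties.

* The *product* is the commutative bilinear operation on $\mathrm{Val}^{sm}$ such that
$$(\mu_A\cdot\mu_B)(K)=\operatorname{vol}_{2n}(\Delta K+A\times B)=\int_V\mu_B(K\cap(x-A))\,dx,\tag{1}$$
where $\Delta$ is the diagonal embedding.
* An even $\phi\in\mathrm{Val}_k$ restricts to $\mathrm{Kl}_\phi(E)\operatorname{vol}_k$ on each $k$-dimensional subspace $E$, and this *Klain function* determines $\phi$ [13]. The involution $\mathbb D$ of the smooth even valuations is defined by $\mathrm{Kl}_{\mathbb D\phi}(E^\perp)=\mathrm{Kl}_\phi(E)$.

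**Theorem 1** (Bernig–Fu [9]).

(a) *There is a unique continuous bilinear product $*$ on $\mathrm{Val}^{sm}$ such that $\mu_A*\mu_B=\mu_{A+B}$ for all $A,B\in\mathcal K^{sm}$. It is commutative and associative, has degree $-n$, and has unit $\operatorname{vol}$.*

(b) *If $\phi,\psi\in\mathrm{Val}^{sm}$ are even, then $\phi*\psi=\mathbb D(\mathbb D\phi\cdot\mathbb D\psi)$. In particular, $\mathbb D(\mathbb D\mu_A\cdot\mathbb D\mu_B)=\mu_{A+B}$ for origin-symmetric $A,B\in\mathcal K^{sm}$.*

We deduce this from the following statement, which we also prove in full.

**Theorem 2.** *$\mathrm{Val}^{sm}$ is the space of finite linear combinations of the $\mu_A$ with $A\in\mathcal K^{sm}$. For even valuations, origin-symmetric $A$ suffice.*

### Previous proofs

Bernig and Fu represent smooth valuations by differential forms integrated over the normal cycle. This representation [5] rests on the irreducibility theorem [2], originally proved with $\mathcal D$-modules, and on the Casselman–Wallach theorem. They construct a product of forms and show that it descends to valuations by the Bernig–Bröcker kernel theorem [8]. They then identify it by a computation with currents. For later descriptions of the convolution, see [6, 10].

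Theorem 2, phrased in terms of mixed volumes, is due to Knoerr [14], who notes that van Handel observed it independently. The proof in [14] again uses the irreducibility and Casselman–Wallach theorems.

The most elementary earlier route that I know is recent. Hofstätter and Knoerr [12] reprove the normal cycle representation by localizing polynomial valuations, passing to valuations on convex functions, and applying Knoerr's Paley–Wiener–Schwartz theorem for those valuations [15]. Knoerr [16, Corollary 5.9] then derives the finite representation by mixed volumes from their result.

### What is new

The new contribution is a direct proof of Theorem 2 (Sections 3 and 4), which replaces each of these chains of results. The idea is to study the first variation of a smooth valuation. The symmetry of the higher variations forces it to be given by a closed differential form, and Stokes' theorem finishes the proof. Theorem 1(a) is then formal, and Theorem 1(b) reduces to Fubini's theorem. Since smooth vectors are dense, we also obtain a short proof of McMullen's conjecture that the $\mu_A$ span a dense subspace of $\mathrm{Val}$.

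Besides textbook analysis and basic facts about mixed volumes, we use three classical results.

* **McMullen's polarization theorem** ([17]; [20, §6.3]). For $\phi\in\mathrm{Val}_k$ with $k\ge1$, the symmetric function
$$T_\phi(K_1,\dots,K_k)=\frac1{k!}\sum_{J\subset\{1,\dots,k\}}(-1)^{k-|J|}\,\phi\Big(\sum_{j\in J}K_j\Big)\tag{2}$$
is Minkowski linear in each argument, and $T_\phi(K,\dots,K)=\phi(K)$.
* **Peetre's theorem** [18]. A linear map $L:C^\infty(S)\to C^\infty(S)$ with $\operatorname{supp}Lf\subset\operatorname{supp}f$ for all $f$ is a differential operator of finite order with smooth coefficients.
* **The cosine transform** [20, §3.5], needed only for Theorem 1(b). Every smooth even function on $S$ has the form $\int_S|\langle\cdot,u\rangle|\rho(u)\,du$ with $\rho$ continuous.

Several ideas are borrowed, although we prove what we need of them. Lemma 3 goes back to Goodey–Weil [11] and Alesker [1]. Lemma 4 is a version of the description of null Lagrangians by minors [7]. The use of ellipsoids in Corollary 5 comes from [14]. The forms $\Omega_j$ of Section 4 appear in [9]. Our form $\Omega$ plays the role of the Rumin differential in [8], but here it is constructed before any primitive is known.

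## 2. Theorem 2 implies Theorem 1

### Proof of (a)

For finite sums $\phi=\sum a_i\mu_{A_i}$ and $\psi=\sum b_j\mu_{B_j}$, bilinearity forces the definition
$$(\phi*\psi)(K)=\sum_{i,j}a_ib_j\,\mu_{A_i+B_j}(K)=\sum_i a_i\,\psi(K+A_i)=\sum_j b_j\,\phi(K+B_j).\tag{3}$$
The last two expressions show that the result depends on neither representation. It is smooth because $A_i+B_j\in\mathcal K^{sm}$. Commutativity and associativity are inherited from Minkowski addition, and (3) gives $\phi*\operatorname{vol}=\phi$.

For $t>0$ put $\phi_t(K)=\phi(tK)$. Since $(\mu_A)_t=t^n\mu_{A/t}$, we have $(\phi*\psi)_t=t^{-n}\phi_t*\psi_t$. So $*$ has degree $-n$.

Convergence in $\mathrm{Val}^{sm}$ implies pointwise convergence. Hence, by (3), the map $\psi\mapsto\phi*\psi$ has closed graph and is therefore continuous. By commutativity, $*$ is separately continuous. A separately continuous bilinear map of Fréchet spaces is continuous [19, Theorem 2.17]. ∎

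### Proof of (b)

For $u\in S$ let $I_u=[-u/2,u/2]$ and $(\partial_u\psi)(K)=\psi(K+I_u)-\psi(K)$. Regard a tuple $U=(u_1,\dots,u_k)\in S^k$ also as the map $x\mapsto(\langle x,u_j\rangle)_j\in\mathbb R^k$, and put
$$\partial_U=\partial_{u_1}\cdots\partial_{u_k},\qquad \pi_U(K)=\operatorname{vol}_k(UK)=\int_{\mathbb R^k}\chi(K\cap U^{-1}y)\,dy.$$
For $k=0$ these are the identity and $\chi$. We show that convolution and product both amount to concatenating tuples.

Let $E$ be the span of $U$ and let $c=|u_1\wedge\dots\wedge u_k|$. Writing $K|E$ for the orthogonal projection, we have
$$\partial_U\operatorname{vol}(K)=c\operatorname{vol}_{n-k}(K|E^\perp),\qquad \pi_U(K)=c\operatorname{vol}_k(K|E),$$
and both vanish if $c=0$. The first formula follows by induction from Cavalieri's principle. For subspaces $E,F$ of equal dimension, the projections $F\to E$ and $F^\perp\to E^\perp$ have the same absolute Jacobian. Comparing Klain functions therefore gives, for smooth $\phi$,
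$$\phi=\int\partial_U\operatorname{vol}\,dm(U)\quad\Longrightarrow\quad\mathbb D\phi=\int\pi_U\,dm(U).\tag{4}$$
Here $m$ is any finite signed measure on tuples of bounded length.

Let $A,B\in\mathcal K^{sm}$ be origin-symmetric. Write the support function of $A$ as $h_A=\int_S h_{I_u}\rho(u)\,du$. Mixed volumes are linear and continuous in each support function, so expanding $\operatorname{vol}(K+A)$ gives
$$\mu_A=\int\partial_U\operatorname{vol}\,dm_A(U),\qquad m_A=\sum_{k=0}^n\frac{(\rho\,du)^{\otimes k}}{k!}.$$
The same holds for $B$. Therefore
$$\mu_{A+B}=\int\partial_U\mu_B\,dm_A(U)=\iint\partial_{(U,U')}\operatorname{vol}\,dm_A(U)\,dm_B(U').\tag{5}$$

Next we claim that, for all $\psi\in\mathrm{Val}^{sm}$,
$$(\psi\cdot\mathbb D\mu_A)(K)=\iint\psi(K\cap U^{-1}y)\,dy\,dm_A(U).$$
By Theorem 2 we may assume $\psi=\mu_C$, and (1) holds with any smooth valuation in place of $\mu_B$. By (4), both sides then equal
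$$\iiint\chi\big(K\cap(x-C)\cap U^{-1}y\big)\,dx\,dy\,dm_A(U),$$
which proves the claim.

Now take $\psi=\mathbb D\mu_B$. Fubini's theorem gives $\int\pi_{U'}(K\cap U^{-1}y)\,dy=\pi_{(U,U')}(K)$. So, by (4) and (5),
$$\mathbb D\mu_B\cdot\mathbb D\mu_A=\iint\pi_{(U,U')}\,dm_A(U)\,dm_B(U')=\mathbb D\mu_{A+B}.$$
By bilinearity and the even case of Theorem 2, this proves (b). ∎

## 3. Two lemmas

We identify functions on $S$ with their $1$-homogeneous extensions to $V$. Let $\nabla f(u)\in V$ be the gradient of the extension, so that $\langle\nabla f(u),u\rangle=f(u)$. The Hessian at $u$ annihilates $u$, and its restriction to $u^\perp$ is
$$D^2f(u)=\nabla_S^2f(u)+f(u)\,\mathrm{Id}\in\operatorname{Sym}(u^\perp),$$
where $\nabla_S$ is the spherical derivative. The support functions of bodies in $\mathcal K^{sm}$ are the smooth $h$ with $D^2h>0$. We identify bodies with their support functions. For such $h$ we have the standard formulas [20]
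$$\operatorname{vol}(h)=\frac1n\int_Sh\det D^2h\,du,\qquad \frac d{dt}\Big|_{0}\operatorname{vol}(h+tf)=\int_Sf\det D^2h\,du.\tag{6}$$

There is a constant $R$ such that every real $f$ with $\|f\|_{C^2}\le1$ is the difference $(R+f)-R$ of two support functions. So (2) defines a symmetric multilinear form $T=T_\phi$ on $C^2(S)$. We extend it multilinearly to complex functions.

**Lemma 3.** *Let $\phi\in\mathrm{Val}_k$ with $k\ge1$.*

1. *$|T(f_1,\dots,f_k)|\le C_n\|\phi\|\prod_j\|f_j\|_{C^2}$.*
2. *$T(f_1,\dots,f_k)\to0$ if $f_1\to0$ uniformly while all $f_j$ stay bounded in $C^2$.*
3. *$T$ vanishes if one argument is a linear function.*
4. *For smooth arguments, $T$ vanishes if two of them have disjoint supports.*

*Proof.* Part 1 follows from (2) and the decomposition above. Part 2 follows in the same way, because $\phi$ is uniformly continuous on the compact set of bodies in a ball. Part 3 is translation invariance.

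For part 4, let $f,g$ be real with disjoint supports. Writing $f=(f+\zeta)-\zeta$ with $\zeta$ a large multiple of a cutoff function, and likewise for $g$, we may assume $f,g\ge0$. Let $D^2h>0$. For small $s,t>0$, let $K,L$ have support functions $h+sf$ and $h+tg$. The minimum of these functions is $h$ and their maximum is $h+sf+tg$. Hence these are the support functions of $K\cap L$ and $\operatorname{conv}(K\cup L)$.

The union $K\cup L$ is convex. Otherwise there are $x\in\operatorname{conv}(K\cup L)$ and $u,v\in S$ with $\langle x,u\rangle>h_K(u)$ and $\langle x,v\rangle>h_L(v)$. Then $g(u)>0$ and $f(v)>0$. Since $h$ is convex,
$$h<\langle x,\cdot\rangle\le h+sf+tg\quad\text{on the segment }[u,v].$$
So the sets $\{f>0\}$ and $\{g>0\}$ disconnect this segment, which is absurd.

The valuation property now reads
$$\phi(h+sf)+\phi(h+tg)=\phi(h)+\phi(h+sf+tg).$$
The coefficient of $st$ gives $T(f,g,h,\dots,h)=0$. Since $h$ ranges over an open set, polarization in $h$ proves part 4. ∎

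For a Euclidean space $W$, let $\mathcal P(W)$ be the space of real polynomials $p$ on $\operatorname{Sym}(W)$ such that $t\mapsto p(H+t\xi\xi^T)$ is affine for all $H$ and all $\xi\in W$. It contains all minors of $H$, and hence all the polynomials $\det(H+Q)$.

**Lemma 4.** *$\mathcal P(W)$ is spanned by the polynomials $H\mapsto\det(H+Q)$ with $Q$ positive definite.*

*Proof.* Since $\det(H+Q)$ is polynomial in $Q$, the span contains it for every symmetric $Q$. Let $\Pi_E$ be the orthogonal projection onto a subspace $E$. Taking $Q=t\Pi_{E^\perp}$ and the leading coefficient in $t$, we see that the span contains $\delta_E(H)=\det(\Pi_EH|_E)$.

The space $\mathcal P(W)$ is graded. Let $p\in\mathcal P(W)$ be homogeneous of degree $r$. Write $H=\sum t_j\xi_j\xi_j^T$ in an orthonormal eigenbasis. Since $p(H)$ is affine in each $t_j$,
$$p(H)=\sum_{|J|=r}p(\Pi_{E_J})\prod_{j\in J}t_j,\qquad E_J=\operatorname{span}\{\xi_j:j\in J\}.\tag{7}$$
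In particular, if $\dim E=r$, then $p$ restricts to $p(\Pi_E)\det_E$ on $\operatorname{Sym}(E)$.

Give homogeneous polynomials the inner product of symmetric tensors over the Euclidean space $\operatorname{Sym}(W)$. The polynomial $\delta_E$ is $\det_E$ composed with the orthogonal projection onto $\operatorname{Sym}(E)$, so
$$\langle p,\delta_E\rangle=p(\Pi_E)\,\|{\det}_E\|^2.$$
If $p$ is orthogonal to all $\delta_E$ with $\dim E=r$, then $p=0$ by (7). Hence the $\delta_E$ span $\mathcal P(W)$. ∎

The spaces $\mathcal P(u^\perp)$ form a vector bundle of finite rank over $S$.

**Corollary 5.** *Every smooth section $p$ of this bundle is a finite sum*
$$p_u(H)=\sum_ja_j(u)\det\big(H+D^2h_j(u)\big),\tag{8}$$
*where $a_j\in C^\infty(S)$ are real and $h_j$ are support functions of centred ellipsoids.*

*Proof.* Every positive definite $Q$ on $u^\perp$ equals $D^2h(u)$ for an ellipsoid, namely
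$$h(su+v)=\sqrt{s^2+\langle Qv,v\rangle},\qquad v\in u^\perp.$$
By Lemma 4, finitely many sections $\det(H+D^2h_j)$ form a basis at $u$, and hence near $u$. Expand $p$ in such local frames and use a finite partition of unity. ∎

## 4. Proof of Theorem 2

Let $\mathcal M=\operatorname{span}\{\mu_A:A\in\mathcal K^{sm}\}$. Apply Lemma 3(1) to the homogeneous parts of $A\mapsto\operatorname{vol}(K+A)$, for $K$ in the unit ball. It shows that $h_A\mapsto\mu_A$ extends to a continuous polynomial map $C^2(S)\to\mathrm{Val}$. Moreover $g\mu_A=|\det g|^{-1}\mu_{gA}$, and $h_{gA}=h_A\circ g^T$ depends smoothly on $g$. Hence $\mathcal M\subset\mathrm{Val}^{sm}$.

The coefficients of a polynomial in $t$ are linear combinations of its values on any interval. Applied to Steiner's formula, this gives $\chi,\operatorname{vol}\in\mathcal M$, using only balls. For $A\in\mathcal K^{sm}$ and real $b\in C^\infty(S)$, it also gives
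$$\nu_{A,b}:=\frac d{dt}\Big|_0\mu_{h_A+tb}\in\mathcal M,$$
using only symmetric bodies if $h_A$ and $b$ are even. By (6),
$$\nu_{A,b}(K)=\int_Sb\,\det(D^2h_K+D^2h_A)\,du\qquad(K\in\mathcal K^{sm}).\tag{9}$$

It remains to show that every smooth $\phi$ lies in $\mathcal M$. We may assume that $\phi$ is real and homogeneous of degree $k$. If $k=0$ or $n=1$, then $\phi$ is a multiple of $\chi$ or $\operatorname{vol}$. So let $k\ge1$ and $n\ge2$. From now on all functions on $S$ are smooth.

### Step 1. The first variation

We show that there is a smooth section $p_u\in\mathcal P(u^\perp)$ such that
$$k\,T(f,h,\dots,h)=\int_Sf(u)\,p_u(D^2h(u))\,du\qquad\text{for all }f,h.\tag{10}$$

*The distribution $T(\cdot,f_2,\dots,f_k)$ is smooth.* For rotations $g$ we have $T_{g\phi}(gf_1,\dots,gf_k)=T_\phi(f_1,\dots,f_k)$. By Lemma 3(1) we may differentiate in the direction $X\in\mathfrak{so}(n)$:
$$T_\phi(Xf_1,f_2,\dots,f_k)=-T_{X\phi}(f_1,\dots,f_k)-\sum_{j\ge2}T_\phi(f_1,\dots,Xf_j,\dots,f_k).$$
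Consider the span of all distributions $T_\psi(\cdot,f_2,\dots,f_k)$ with $\psi\in\mathrm{Val}_k$ smooth. The identity shows that it is stable under the rotation fields. It is therefore stable under the Laplacian, which is a sum of squares of these fields. By Lemma 3(1) it lies in a single Sobolev space $H^{-s}(S)$. So it lies in $\bigcap_mH^{2m-s}(S)=C^\infty(S)$. Thus
$$T(f,f_2,\dots,f_k)=\int_Sf\,P(f_2,\dots,f_k)\,du,$$
where $P$ is symmetric and multilinear with values in $C^\infty(S)$. For $k=1$ this is (10).

*$P$ depends only on the Hessians.* Let $k\ge2$, fix $f_3,\dots,f_k$, and put $Lg=P(g,f_3,\dots,f_k)$. By Lemma 3(4) and Peetre's theorem, $L$ is a differential operator. Suppose $L\ne0$, and let $m$ be its order and $\sigma$ its principal symbol. Since $\int fLg=\int gLf$, the order $m$ is even. For real functions $a,\theta$ and $\lambda\to\infty$,
$$T(ae^{-i\lambda\theta},e^{i\lambda\theta},f_3,\dots,f_k)=(i\lambda)^m\int_Sa\,\sigma(d\theta)\,du+O(\lambda^{m-1}).$$
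Choose $a,\theta$ so that the integral is nonzero. The left side is $o(\lambda^4)$, by Lemma 3(2) applied with the first two arguments divided by $\lambda^2$. So $m<4$, and hence $m\le2$.

If $D^2g(u)=0$, then $g$ agrees to second order at $u$ with a linear function, so $Lg(u)=0$ by Lemma 3(3). By symmetry the same holds in every argument of $P$. Therefore
$$P(f_2,\dots,f_k)(u)=P_u\big(D^2f_2(u),\dots,D^2f_k(u)\big)$$
for a symmetric multilinear form $P_u$ on $\operatorname{Sym}(u^\perp)$. It is smooth in $u$, because Hessians of smooth functions provide local frames of $\operatorname{Sym}(u^\perp)$. So (10) holds with $p_u(H)=kP_u(H,\dots,H)$.

*$p_u$ belongs to $\mathcal P(u^\perp)$.* This is automatic for $k\le2$. For $k\ge3$, take $f=ae^{-2i\lambda\theta}$ and $g=e^{i\lambda\theta}$, and put $\xi=\nabla_S\theta$. Then
$$D^2f=-4\lambda^2f\,\xi\xi^T+O(\lambda),\qquad D^2g=-\lambda^2g\,\xi\xi^T+O(\lambda).$$
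The coefficients of $\lambda^4$ in the identity $T(f,g,g,f_4,\dots)=T(g,f,g,f_4,\dots)$ give $J=4J$, where
$$J=\int_Sa\,P_u(\xi\xi^T,\xi\xi^T,D^2f_4,\dots,D^2f_k)\,du.$$
So $J=0$. Since $a,\theta,f_4,\dots,f_k$ are arbitrary, $P_u(\xi\xi^T,\xi\xi^T,\dots)=0$ for all $\xi\in u^\perp$, as required.

### Step 2. A closed form

Write $p$ as in (8), and put $Q_j=D^2h_j$ and $\xi_j=\nabla_Sa_j$. Let $\Omega_j$ be the pullback of $dx=dx_1\wedge\dots\wedge dx_n$ under the map
$$V\times S\to V,\qquad(x,u)\mapsto x+\nabla h_j(u).$$
We show that the $n$-form $\Omega=\sum_ja_j\Omega_j$ is closed.

Fix $h$ with $D^2h>0$. Writing $\operatorname{adj}$ for the adjugate matrix, put
$$L_jg=\operatorname{tr}\big(\operatorname{adj}(D^2h+Q_j)\,D^2g\big).$$
By (6), $\int fL_jg$ is the second variation of volume at $h+h_j$. By (10), $\int f\sum a_jL_jg$ is the second variation of $\phi$ at $h$. Both are symmetric in $f$ and $g$, so
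$$\sum_jL_j(a_jg)=\sum_ja_jL_jg.$$
At a point where $g$ vanishes, the difference of the two sides is $2\sum_j\langle\operatorname{adj}(D^2h+Q_j)\xi_j,\nabla_Sg\rangle$. Hence, at every $u\in S$,
$$\sum_j\operatorname{adj}(H+Q_j)\,\xi_j=0\qquad\text{for all positive definite }H\in\operatorname{Sym}(u^\perp).\tag{11}$$

Fix a positive orthonormal basis $u,e_1,\dots,e_{n-1}$ of $V$. It gives coordinates $(s,v)$ on $V=\mathbb Ru\oplus u^\perp$ and $w$ on $T_uS=u^\perp$. At $(x,u)$ we have
$$\Omega_j=ds\wedge\bigwedge_{r=1}^{n-1}(dv+Q_j\,dw)_r,\qquad da_j=\xi_j^T\,dw.\tag{12}$$
The inner product of two decomposable forms is a Gram determinant, so
$$\begin{aligned}
\langle da_j\wedge\Omega_j,\;da_l\wedge\Omega_l\rangle
&=\det\begin{pmatrix}\xi_j^T\xi_l&\xi_j^TQ_l\\ Q_j\xi_l&\mathrm{Id}+Q_jQ_l\end{pmatrix}\\
&=\det Q_l\cdot\det\begin{pmatrix}0&\xi_j^T\\ -Q_l^{-1}\xi_l&Q_l^{-1}+Q_j\end{pmatrix}\\
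&=\det Q_l\cdot\xi_j^T\operatorname{adj}(Q_l^{-1}+Q_j)\,Q_l^{-1}\xi_l .
\end{aligned}$$
For the second equality, subtract from the first column the remaining block multiplied by $Q_l^{-1}\xi_l$, and then factor $Q_l$ out of that block.

The sum of these expressions over $j$ vanishes, by (11) with $H=Q_l^{-1}$. Since $d\Omega=\sum_j da_j\wedge\Omega_j$, summing also over $l$ gives $|d\Omega|^2=0$.

### Step 3. Stokes' theorem

The form $\Omega$ is invariant under translations of $V$. So $\Omega=\sum_{I\ne\emptyset}dx_I\wedge\omega_I$, where $\omega_I$ is a closed form of degree $n-|I|$ on $S$. There are three cases.

* If $|I|=n$, then $\omega_I$ is a constant $c$.
* If $1<|I|<n$, then $\omega_I$ is exact, since $S$ has no cohomology in that degree.
* If $I=\{r\}$, then $\omega_I=u_r\,p_u(0)\,du$ by (8) and (12). Its integral vanishes, by Lemma 3(3) and (10) with $f=u_r$ and $h=0$. So it is exact too.

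Hence
$$\Omega=c\,dx+d\beta,\qquad\beta=\sum_{0<|I|<n}dx_I\wedge\beta_I,$$
with smooth forms $\beta_I$ on $S$.

Let $K\in\mathcal K^{sm}$ and $h=h_K$. Define $\Gamma:[0,1]\times S\to V\times S$ by $\Gamma(t,u)=(t\nabla h(u),u)$. By (12),
$$\Gamma^*\Omega_j=h\det(tD^2h+Q_j)\,dt\wedge du.$$
In the same way, $\int\Gamma^*dx=\operatorname{vol}(K)$ by (6). Now (10), (8) and Stokes' theorem give
$$\phi(K)=\int_0^1k\,T(h,th,\dots,th)\,dt=\int_{[0,1]\times S}\Gamma^*\Omega=c\operatorname{vol}(K)+\int_S\Gamma(1,\cdot)^*\beta .$$
There is no boundary term at $t=0$, because each summand of $\beta$ contains some $dx_r$.

The last integrand is $q_u(D^2h(u))\,du$, where
$$q_u(H)=\beta_u\big((He_1,e_1),\dots,(He_{n-1},e_{n-1})\big).$$
This is a linear combination of minors of $H$, so $q$ is a smooth section of the bundle $\mathcal P(u^\perp)$. By Corollary 5 and (9), there are centred ellipsoids $E_j$ and functions $b_j$, independent of $K$, such that
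$$\phi(K)=c\operatorname{vol}(K)+\sum_j\nu_{E_j,b_j}(K).$$
By continuity this holds for all convex bodies $K$. Thus $\phi\in\mathcal M$.

Finally, if $\phi$ is even, average this identity over $K$ and $-K$. By (9), this replaces each $b_j$ by its even part, so only origin-symmetric bodies are needed. This proves Theorem 2, and with it Theorem 1. ∎

## References

1. S. Alesker, On P. McMullen's conjecture on translation invariant valuations, *Adv. Math.* 155 (2000), 239–263.
2. S. Alesker, Description of translation invariant valuations on convex sets with solution of P. McMullen's conjecture, *Geom. Funct. Anal.* 11 (2001), 244–272.
3. S. Alesker, Hard Lefschetz theorem for valuations, complex integral geometry, and unitarily invariant valuations, *J. Differential Geom.* 63 (2003), 63–95.
4. S. Alesker, The multiplicative structure on continuous polynomial valuations, *Geom. Funct. Anal.* 14 (2004), 1–26.
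5. S. Alesker, Theory of valuations on manifolds, I. Linear spaces, *Israel J. Math.* 156 (2006), 311–339.
6. S. Alesker, A Fourier type transform on translation invariant valuations on convex sets, arXiv:math/0702842.
7. J. M. Ball, J. C. Currie and P. J. Olver, Null Lagrangians, weak continuity, and variational problems of arbitrary order, *J. Funct. Anal.* 41 (1981), 135–174.
8. A. Bernig and L. Bröcker, Valuations on manifolds and Rumin cohomology, *J. Differential Geom.* 75 (2007), 433–457.
9. A. Bernig and J. H. G. Fu, Convolution of convex valuations, *Geom. Dedicata* 123 (2006), 153–169; arXiv:math/0607449.
10. D. Faifman and T. Wannerer, The Fourier transform on valuations is the Fourier transform, arXiv:2309.07048.
11. P. Goodey and W. Weil, Distributions and valuations, *Proc. London Math. Soc.* 49 (1984), 504–516.
12. G. C. Hofstätter and J. Knoerr, Localization of valuations and Alesker's irreducibility theorem, arXiv:2510.25698.
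13. D. Klain, Even valuations on convex bodies, *Trans. Amer. Math. Soc.* 352 (2000), 71–93.
14. J. Knoerr, Smooth valuations on convex bodies and finite linear combinations of mixed volumes, arXiv:2312.08183.
15. J. Knoerr, A Paley–Wiener–Schwartz theorem for smooth valuations on convex functions, arXiv:2505.22464.
16. J. Knoerr, Translation invariant area measures on convex bodies, arXiv:2605.30927.
17. P. McMullen, Valuations and Euler-type relations on certain classes of convex polytopes, *Proc. London Math. Soc.* 35 (1977), 113–135.
18. J. Peetre, Une caractérisation abstraite des opérateurs différentiels, *Math. Scand.* 7 (1959), 211–218; rectification, 8 (1960), 116–120.
19. W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.
20. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
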